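\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Morse index one solutions with prescribed growth]
{Morse index one solutions of the Allen--Cahn equation in $\mathbb{R}^3$: existence and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every double-well potential $W$ and every $k>2/\sqrt{W''(-1)}$, we
construct an entire solution of the Allen--Cahn equation in dimension
three which has Morse index one and two ends growing like $\pm k\log r$.
For the quartic potential this covers every $k>\sqrt2$. We also show
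that the uniqueness of the catenoid has no analogue for general
potentials. Given $k>\sqrt2$ and $m$, there is an even polynomial
double-well potential with $m$ pairwise non-congruent index-one
solutions of growth rate $k$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper concerns entire solutions of
\begin{equation}\label{ac}
 \Delta u=W'(u)\quad\text{in }\mathbb{R}^3,\qquad -1\le u\le1 .
\end{equation}
Here $W$ is a \emph{double-well potential}, by which we mean a smooth
function on $[-1,1]$ such that
$$
 W(\pm1)=W'(\pm1)=0,\quad W''(\pm1)>0,\quad W''(0)<0,\quad
 sW'(s)<0\ \text{ for }0<|s|<1 .
$$
The standard example is the quartic potential $W_0(s)=(1-s^2)^2/4$.
The energy and its second variation are
$$
 E(u,\Omega)=\int_\Omega\Bigl(\frac12|\nabla u|^2+W(u)\Bigr)dx,
 \qquad
 Q_u(\xi)=\int\bigl(|\nabla\xi|^2+W''(u)\xi^2\bigr)dx .
$$
By the Morse index of $u$ we mean the index of $Q_u$ on
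$C_c^\infty(\mathbb{R}^3)$. Let $g$ be the one-dimensional solution,
defined by $g'=\sqrt{2W(g)}$ and $g(0)=0$, and put
$$
 \mu=\sqrt{W''(-1)},\qquad
 \Phi(s)=\int_{-1}^s\sqrt{2W},\qquad
 \sigma=\Phi(1)=\int_{\mathbb R}(g')^2 .
$$
We write $x=(y,z)\in\mathbb{R}^2\times\mathbb{R}$ and $r=|y|$.

A good deal is now known about solutions of low index for $W_0$. The
stable ones are one-dimensional, by the theorem of Liu, Luo, Wang, Wei,
Wei and Wu \cite{Stable3} and of Chan, Fern\'andez-Real, Figalli,
Florit-Simon and Serra \cite{CFFFS}. Florit-Simon \cite{FS26} showed that
finite index and quadratic energy growth force the ends to be parallel,
with logarithmic heights. Liu, Wang, Wei and Wu \cite{LWWW} proved that
the energy assumption is automatic; see also Hu \cite{Hu26}. They
proved in addition that an index-one solution has two ends and an axis
of rotation. For axially symmetric solutions, the number of ends had
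been found by Gui, Wang and Wei \cite{GWW20}.

For minimal surfaces, symmetry is essentially the last step of the
classification. The catenoid is the only complete embedded minimal
surface of index one \cite{LR89}, and the only connected one with two
regular ends \cite{Schoen83}. Thus each logarithmic growth rate occurs
exactly once. For \eqref{ac}, axial symmetry leaves an elliptic equation
in two variables, and two questions remain. Which growth rates are
attained by index-one solutions? Does the growth rate determine the
solution?

We call a solution of \eqref{ac} a \emph{two-end solution with growth
rate $k$} if it depends only on $r$ and $|z|$, if $u_r<0$ for $r>0$ and
$u_z>0$ for $z>0$, and if for large $r$ the function $u(r,\cdot)$ has a
zero $\zeta(r)>0$ such that
\begin{equation}\label{twoend}
 \sup_{z\ge0}|u(r,z)-g(z-\zeta(r))|\to0,\qquad r\zeta'(r)\to k
 \qquad\text{as }r\to\infty .
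\end{equation}
For $W_0$, del Pino, Kowalczyk and Wei \cite{DKW13} obtained such
solutions with $k$ large by perturbing a catenoid. Agudelo, del Pino and
Wei \cite{ADW15} obtained solutions with $k$ near $\sqrt2$ from the Toda
system. Gui, Liu and Wei \cite{GLW17} reached every $k>\sqrt2$ by
continuation in a real analytic variety. They expected that for each
such $k$ the solution is unique and has index one. Their method does not
control the index, which had been computed only for the perturbative
solutions.

Our first theorem gives an index-one solution throughout this range, and
does so for all potentials.

\begin{theorem}\label{main}
Let $W$ be a double-well potential. For every $k>2/\mu$, equation
\eqref{ac} has a two-end solution with growth rate $k$ and Morse index
one. For $W=W_0$, this holds for every $k>\sqrt2$.
\end{theorem}

For $W_0$, the results of \cite{FS26,LWWW} improve \eqref{twoend} to
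$\zeta=k\log r+b+o(1)$, which is the definition used in \cite{GLW17}.
Some lower bound on $k$ is necessary, since every two-end solution has
$k\ge1/\mu$ by Proposition~\ref{growth}.

Our second theorem answers the uniqueness question negatively within the
class of double-well potentials.

\begin{theorem}\label{many}
Let $k>\sqrt2$, $m\ge2$ and $\varepsilon>0$. There is an even polynomial
double-well potential $W$, with
$$
 W''(\pm1)=2,\qquad \|W-W_0\|_{C^1([-1,1])}<\varepsilon,
$$
for which \eqref{ac} has $m$ pairwise non-congruent two-end solutions,
each with growth rate $k$ and Morse index one.
\end{theorem}

These results fall short of a classification for $W_0$ itself. We do not
decide whether its index-one solution with a given $k>\sqrt2$ is unique,
and we do not treat the range $1/\mu\le k\le2/\mu$.
Theorem~\ref{many} shows that a proof of uniqueness must use more than
the double-well shape, the evenness and the analyticity of $W_0$.

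A mountain pass argument is a natural source of index-one solutions, and
Gui, Liu and Wei \cite{GLW16} used one for four-end solutions in the
plane. In dimension three, one could try to prescribe the heights
$\pm k\log R$ of the two layers on a cylinder of radius $R$. The
difficulty is that the height depends on the scale of the neck as well
as on the growth rate, and this scale may diverge with $R$.

We therefore leave the boundary height $h$ free and subtract a multiple
of $h$ from the energy. This prescribes the vertical flux, a conserved
quantity which equals $2\pi\sigma k$ for a two-end solution. Flux can
escape to infinity only where the two layers are far apart. There they
are formally governed by the Liouville equation, whose mass is
quantized. We obtain the required half of the quantization from a
Pohozaev identity and a pointwise inequality on the plane $z=0$, with no
reduction to a Toda system. The identities involved are instances of the
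Hamiltonian identities of Gui \cite{Gui08} and of the balancing formula
of \cite{DKP13}. The outcome is that a limit with growth rate $k'<k$
must satisfy $k+k'\le2/\mu$.

For Theorem~\ref{many}, we soften $W_0$ on $m-1$ widely separated
intervals near the wells. The amounts of softening range over a cube.
Theorem~\ref{main} supplies a solution for every point of the cube, and
we sort these solutions into $m$ classes according to the value $u(0)$.
The index bound makes each class closed and excludes it on certain faces
of the cube. A covering argument, which is a form of Kuhn's cubical
Sperner lemma \cite{Kuhn60}, then gives one potential for which all $m$
classes occur.

Section~\ref{fluxsec} identifies the growth rate with the flux.
Section~\ref{pohsec} contains the Pohozaev identity and the resulting
compactness. Theorem~\ref{main} is proved in Section~\ref{mpsec}, and
Theorem~\ref{many} in Section~\ref{manysec}.

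\section{The flux and the geometry of the ends}\label{fluxsec}

The aim of this section is to recognize two-end solutions by conditions
which are preserved under local limits, namely monotonicity and a bound
on the flux.

From now on $B_R$ denotes a disc in $\mathbb{R}^2$, with
$0<R\le\infty$. A solution $u:B_R\times\mathbb{R}\to[-1,1]$ is called
\emph{monotone} if it depends only on $r$ and $|z|$, and
$u_r\le0\le u_z$ for $z\ge0$. For such a solution we set
$$
 F(r,z)=\int_0^r\Bigl(W(u)+\frac12u_r^2-\frac12u_z^2\Bigr)(\rho,z)\,
 \rho\,d\rho,\qquad F(r)=F(r,0).
$$
Since $u_z=0$ on $z=0$, the function $F(r)$ is nondecreasing. The
inequality $W+u_r^2/2\ge|\partial_r\Phi(u)|$ gives
\begin{equation}\label{cross}
 F(r_2)-F(r_1)\ge r_1\bigl(\Phi(u(r_1,0))-\Phi(u(r_2,0))\bigr)
 \qquad\text{for }r_1<r_2 .
\end{equation}
The equation implies $\partial_zF(r,z)=ru_ru_z\le0$ for $z\ge0$. If
$u\to1$ locally uniformly as $z\to\infty$, it follows that
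\begin{equation}\label{flux}
 F(r)=-r\int_0^\infty u_ru_z\,dz,\qquad 0\le F(r,z)\le F(r).
\end{equation}

We use two standard estimates for entire solutions. The first is Modica's
inequality \cite{Modica85},
\begin{equation}\label{modica}
 |\nabla u|^2\le2W(u).
\end{equation}
The second is
\begin{equation}\label{decay}
 1-|u|+|\nabla u|+|D^2u|\le Ce^{-c\,\dist(x,\{u=0\})}.
\end{equation}
To see it, note that $|u|\ge c$ far from the zero set, by comparison with
small multiples of the first Dirichlet eigenfunction of a large ball.
Where $|u|\ge c$ we have $\Delta(1-|u|)\ge c'(1-|u|)$, and an exponential
barrier applies.

We first show that finite flux forces a single, almost horizontal layer
in the upper half-space.

\begin{lemma}\label{profile}
Let $u$ be an entire monotone solution with $0<F(\infty)<\infty$. Then
$u_r<0$ for $r>0$, $u_z>0$ for $z>0$, and $u\to1$ as $z\to\infty$. For
large $r$, the function $u(r,\cdot)$ has a unique positive zero
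$\zeta(r)$. As $r\to\infty$, we have $\zeta\to\infty$, $\zeta'\to0$ and
\begin{equation}\label{conv}
 u(r+a,\zeta(r)+t)\to g(t)\quad\text{in }C^2_{\mathrm{loc}}
 \text{ with respect to }(a,t).
\end{equation}
\end{lemma}

\begin{proof}
The assumption on the flux excludes constants, so $-1<u<1$. It also
forces $u(r,0)\to-1$. Hence $u_r<0$ for $r>0$, by the strong maximum
principle.

A nonincreasing radial solution $\bar u$ in $\mathbb{R}^2$ which tends to
$1$ or $-1$ is constant. Indeed, $\frac12(\bar u')^2-W(\bar u)$ is
nonincreasing, equals $-W(\bar u(0))$ at the origin and tends to zero.
It follows that $u_z\not\equiv0$. Thus $u_z>0$ in $\{z>0\}$, and $u$ is
stable there. The limit $\bar u(r)$ of $u$ as $z\to\infty$ is stable, and
so is the constant $\bar u(\infty)$, which therefore equals $1$ or $-1$.
Since $\bar u>-1$, we conclude that $\bar u\equiv1$. This gives
$\zeta(r)$ and justifies \eqref{flux}. The Harnack inequality for $1+u$
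shows that $\zeta(r)\to\infty$.

Let $U(a,t)$ be a limit of the functions in \eqref{conv} along some
$r_j\to\infty$. It is a stable planar solution with $U(0,0)=0$ and
$U_a\le0\le U_t$. By \eqref{flux}, $U_aU_t\equiv0$. By the strong maximum
principle, one of the two derivatives vanishes identically. The constant
$0$ is unstable, so $U=g(t)$ or $U=g(-a)$. In the second case
\eqref{flux} and \eqref{modica} would give
$$
 F(\infty)\ge F(r_j+1,\zeta(r_j))
 \ge\int_{r_j}^{r_j+1}u_r^2(\rho,\zeta(r_j))\,\rho\,d\rho\to\infty .
$$
This proves \eqref{conv}, and hence $\zeta'=-u_r/u_z\to0$.
\end{proof}

Extend $\zeta$ by a constant to small $r$. As $\zeta$ is Lipschitz, the
right side of \eqref{decay} is at most $Ce^{-c|z-\zeta(r)|}$ for $z\ge0$.
In particular, $u(r,\cdot)-g(\cdot-\zeta(r))$ tends to zero uniformly and
in $H^1(0,\infty)$. Moreover, the function
$$
 K(r)=\int_0^\infty u_r^2\,dz
$$
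is bounded. Its exact decay determines the growth rate.

\begin{proposition}\label{growth}
Let $u$ be as in Lemma~\ref{profile}, and put $k=F(\infty)/\sigma$. Then
$u$ is an unstable two-end solution with growth rate $k$, and
\begin{equation}\label{Klim}
 \lim_{r\to\infty}r^2K(r)=\sigma k^2,\qquad k\ge\frac1\mu .
\end{equation}
\end{proposition}

\begin{proof}
In this proof, norms and inner products are those of $L^2(0,\infty)$. The
operator $-\partial_t^2+W''(g)$ on $\mathbb{R}$ is nonnegative, and $0$ is
an isolated simple eigenvalue with eigenfunction $g'$. Consequently there
is $c_0>0$ such that, as $r\to\infty$,
\begin{equation}\label{gap}
 \int_0^\infty\bigl(\varphi_z^2+W''(u)\varphi^2\bigr)dz
 \ge(c_0-o(1))\|\varphi\|^2-\frac{c_0}{\sigma}\langle\varphi,u_z\rangle^2
\end{equation}
for all $\varphi\in H^1(0,\infty)$. To pass from the line to the
half-line, use a square partition of unity which varies on
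$\zeta/4<z<\zeta/2$, and note that $W''(u)\to\mu^2$ on $z<\zeta/2$.

The function $w=-u_r$ satisfies
\begin{equation}\label{weq}
 \Delta w=\bigl(W''(u)+r^{-2}\bigr)w,\qquad w_z=0\ \text{ on }z=0 .
\end{equation}
Multiply by $w$ and integrate in $z$. By \eqref{gap} and \eqref{flux},
$$
 \frac12\Delta_yK\ge(c_0-o(1))K-\frac{c_0\sigma k^2}{r^2}.
$$
Fix $\varepsilon>0$. For all $A,\delta>0$, the function
$(\sigma k^2+\varepsilon)r^{-2}+Ar^{-3}+\delta r$ is a supersolution of
this inequality on some region $r>r_\varepsilon$. We take $A$ large,
compare, and let $\delta\to0$. This gives
$\limsup r^2K\le\sigma k^2$. On the other hand,
$$
 0\le\|rw-ku_z\|^2=r^2K-2kF(r)+k^2\|u_z\|^2=r^2K-\sigma k^2+o(1).
$$
Hence $r^2K\to\sigma k^2$ and $\|rw-ku_z\|\to0$. By interior estimates
for \eqref{weq}, the functions $rw(r+a,\zeta(r)+t)$ converge to $kg'(t)$
locally uniformly. Therefore $r\zeta'=rw/u_z\to k$, and $u$ is a two-end
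solution with growth rate $k$.

For a cutoff $\chi=\chi(r)$, equation \eqref{weq} gives
$$
 Q_u(\chi w)=\int_{\mathbb{R}^3}\bigl(|\nabla\chi|^2-\chi^2r^{-2}\bigr)w^2 .
$$
If $\chi$ decreases linearly from $1$ to $0$ on $R<r<2R$, the gradient
term is $O(R^{-2})$. Thus $u$ is unstable.

Finally, \eqref{modica} implies $u(r,0)\ge g(-\zeta(r))$. For large $r$
we obtain $W(u(r,0))\ge ce^{-2\mu\zeta(r)}=r^{-2\mu k+o(1)}$. Since
$F(\infty)$ is finite, $\mu k\ge1$.
\end{proof}

We denote by $\mathcal M(W,k)$ the set of entire monotone solutions with
$F(\infty)=\sigma k$, where $k>0$. Its elements are two-end solutions with
growth rate $k$.

\section{A Pohozaev identity and compactness}\label{pohsec}

In this section we bound the flux which can be carried by two widely
separated layers. This is the source of the constant $2/\mu$.

We need to treat solutions in finite cylinders as well. A \emph{cylinder
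solution} with radius $R<\infty$ and height $h\in\mathbb{R}$ is a monotone
solution in $B_R\times\mathbb{R}$, continuous up to the boundary, such
that
\begin{equation}\label{cyl}
 u\ge g(|z|-h)\ \text{ in }B_R\times\mathbb{R},\qquad
 u=g(|z|-h)\ \text{ on }r=R .
\end{equation}
Then $1-u$ and its derivatives decay exponentially as $|z|\to\infty$. The
boundary values are Lipschitz, and they are smooth away from the circle
$S=\{r=R,\ z=0\}$. Thus $u\in C^{3/4}$ up to the boundary, and rescaled
elliptic estimates give
\begin{equation}\label{edge}
 |\nabla u(x)|\le C\bigl(1+\dist(x,S)^{-1/4}\bigr),
\end{equation}
with $C$ independent of $h$. Hence the vertical integrals considered here
are continuous up to $r=R$, and \eqref{flux} holds for $r\le R$.

For a monotone solution we define
\begin{equation}\label{Ddef}
 D(r)=\Phi(u(r,0))-\frac12\int_0^\infty\bigl(u_z-\sqrt{2W(u)}\bigr)^2dz,
 \qquad \Pi(r)=\int_0^r2D(\rho)\,\rho\,d\rho .
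\end{equation}
When $u\to1$ as $z\to\infty$, expanding the square shows that
$$
 D(r)=\sigma-\int_0^\infty\Bigl(\frac12u_z^2+W(u)\Bigr)dz .
$$
So $D$ is the energy which a vertical half-line lacks in comparison with
a full transition. Its integral is quadratic in the flux. For $W_0$, the
first assertion below is contained in \cite[Theorem 1.3]{Hu26}.

\begin{lemma}\label{pohozaev}
If $u\in\mathcal M(W,k)$, then $\Pi(r)\to\sigma k^2/2$ as $r\to\infty$. If
$u$ is a cylinder solution with $F(R)=\sigma k$, then
$\Pi(R)\ge\sigma k^2/2$.
\end{lemma}

\begin{proof}
Integration by parts in $z$ gives
$$
 D'=-\int_0^\infty\bigl(W'(u)-u_{zz}\bigr)u_r\,dz
   =-\int_0^\infty\Bigl(u_{rr}+\frac{u_r}{r}\Bigr)u_r\,dz
   =-\frac{K'}2-\frac Kr .
$$
It follows that
\begin{equation}\label{poh}
 \Pi=r^2\Bigl(D+\frac K2\Bigr),\qquad
 \Bigl(\frac{\Pi}{r^2}\Bigr)'=-\frac Kr .
\end{equation}
In the entire case $D$ and $K$ tend to zero. Hence
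$\Pi(r)=r^2\int_r^\infty K(\rho)\rho^{-1}d\rho$, and \eqref{Klim} gives the
limit. In the cylinder, $D(R)=\Phi(g(-h))>0$. Also
$F(R)^2\le\sigma R^2K(R)$, by \eqref{flux} and the Cauchy--Schwarz
inequality. Now apply \eqref{poh} at $r=R$.
\end{proof}

We next compare $D$ with the density of the flux. Dropping the square in
\eqref{Ddef} gives
\begin{equation}\label{crude}
 2D(r)\le2\Phi(u(r,0))\le\frac3\mu\,W(u(r,0))
\end{equation}
when $u(r,0)$ is close to $-1$. This constant is too large for our
purpose. The point of the next lemma is that the square cancels at least
half of $\Phi$.

\begin{lemma}\label{local}
For every $\varepsilon>0$ there are $\delta>0$ and $L$ with the following
property. If $u$ is a monotone solution in $B_R\times\mathbb{R}$, if
$r\le R-L$ and if $0<1+u(r,0)\le\delta$, then
\begin{equation}\label{sharp}
 2D(r)\le\frac{1+\varepsilon}{\mu}\,W(u(r,0)).
\end{equation}
The same $\delta$ and $L$ serve for any set of double-well potentials
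which is compact in $C^2([-1,1])$.
\end{lemma}

\begin{proof}
Otherwise \eqref{sharp} fails for potentials $W_j\to W$ and solutions
$u_j$ at points $x_j=(y_j,0)$, where $\beta_j=1+u_j(x_j)\to0$ and
$R_j-|y_j|\to\infty$. By the Harnack inequality, a subsequence of
$\beta_j^{-1}(1+u_j(x_j+\cdot))$ converges in $C^1_{\mathrm{loc}}$ to a
positive solution $v$ of $\Delta v=\mu^2v$ in $\mathbb{R}^3$, with
$v(0)=1$. Every such solution has the form
$v(x)=\int_{S^2}e^{\mu x\cdot\omega}\,d\nu(\omega)$ for a probability
measure $\nu$; see \cite{CL82}. Since $v$ is even in $z$, on the half-line
$y=0$, $z\ge0$ we have
$$
 \mu v-v_z=\mu\int_{S^2}\bigl(\cosh(\mu z\omega_3)
           -\omega_3\sinh(\mu z\omega_3)\bigr)d\nu\ge\mu e^{-\mu z}.
$$
By \eqref{Ddef} and Fatou's lemma,
$$
 \limsup_{j\to\infty}\frac{2D_j(|y_j|)}{\beta_j^2}
 \le\mu-\int_0^\infty\mu^2e^{-2\mu z}\,dz=\frac\mu2 .
$$
Since $W_j(u_j(x_j))/\beta_j^2\to\mu^2/2$, inequality \eqref{sharp} holds
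for large $j$, a contradiction.
\end{proof}

The first consequence is that above the threshold the two layers cannot
be far apart everywhere.

\begin{proposition}\label{center}
Let $\mathcal K$ be a set of double-well potentials, compact in
$C^2([-1,1])$, and suppose that $k>2/\mu$ for every $W\in\mathcal K$.
There is $t>-1$ such that $u(0)>t$ whenever $W\in\mathcal K$ and
$u\in\mathcal M(W,k)$.
\end{proposition}

\begin{proof}
Choose $\varepsilon$ with $k>2(1+\varepsilon)/\mu$ on $\mathcal K$. If
$1+u(0)\le\delta$, then \eqref{sharp} holds for all $r$. By
Lemma~\ref{pohozaev}, $\sigma k^2/2\le(1+\varepsilon)\sigma k/\mu$, which
is false.
\end{proof}

The second consequence is that no flux is lost when the radius of the
cylinder tends to infinity.

\begin{proposition}\label{limit}
Let $k>2/\mu$. Let $u_j$ be cylinder solutions with radii $R_j\to\infty$,
heights $h_j$ bounded from below, and $F_j(R_j)=\sigma k$. Then a
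subsequence converges in $C^2_{\mathrm{loc}}(\mathbb{R}^3)$ to an element
of $\mathcal M(W,k)$.
\end{proposition}

\begin{proof}
A subsequence converges to an entire monotone solution $u$ with
$F(\infty)=\sigma k'$, where $0\le k'\le k$. By \eqref{cross},
$$
 \Phi(u_j(r,0))\le\Phi(g(-h_j))+\frac{\sigma k}{r},
$$
so $u\not\equiv1$. Hence either $u\equiv-1$ and $k'=0$, or
$u\in\mathcal M(W,k')$. In both cases $u(r,0)\to-1$ and
$\Pi(r)\to\sigma k'^2/2$.

Fix $\varepsilon>0$ and take $\delta<1$ and $L$ from Lemma~\ref{local},
with $\delta$ so small that \eqref{crude} applies. Let $r_0$ satisfy
$1+u(r_0,0)<\delta$. For large $j$ we have $1+u_j(r,0)\le\delta$ on
$[r_0,R_j]$. On this interval $W(u_j(r,0))$ is nonincreasing, and its
integral against $r\,dr$ is at most $\sigma k$. Therefore
$$
 \int_{R_j-L}^{R_j}W(u_j(r,0))\,r\,dr\to0 .
$$
We use \eqref{sharp} on $[r_0,R_j-L]$ and \eqref{crude} on the remaining
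interval. Together with Lemma~\ref{pohozaev}, this yields
$$
 \frac{\sigma k^2}2\le\Pi_j(R_j)
 \le\Pi_j(r_0)+\frac{1+\varepsilon}{\mu}\bigl(\sigma k-F_j(r_0)\bigr)+o(1).
$$
Fatou's lemma in \eqref{Ddef} gives $\limsup\Pi_j(r_0)\le\Pi(r_0)$. We let
$j\to\infty$, then $r_0\to\infty$, then $\varepsilon\to0$, and obtain
$$
 \frac{k^2-k'^2}{2}\le\frac{k-k'}{\mu}.
$$
If $k'<k$, this says that $k+k'\le2/\mu$, contrary to the choice of $k$.
\end{proof}

\section{Existence of Morse index one solutions}\label{mpsec}

We now construct cylinder solutions with prescribed flux and index at
most one, and deduce Theorem~\ref{main}.

We use the mountain pass theorem with the index estimate of Lazer and
Solimini \cite{LS88}; see also \cite[Chapter 10]{Gh93}. It applies to a
$C^2$ functional on a Hilbert space which satisfies the Palais--Smale
condition and has Fredholm Hessian at its critical points. If the
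min-max level over paths joining two points exceeds the values at both
points, then this level contains a critical point of Morse index at most
one.

\begin{proposition}\label{mp}
There is $h_0>0$, depending only on $W$, with the following property. For
every $k>0$ and all sufficiently large $R$, there is a cylinder solution
$u$ with radius $R$, height $h\ge-h_0$ and $F(R)=\sigma k$, such that
$Q_u$ has index at most one on the functions in
$C_c^\infty(B_R\times\mathbb{R})$ which are even in $z$.
\end{proposition}

\begin{proof}
We solve a problem in $\Omega=B_R\times(0,Z)$, with $Z\ge4R$, and then let
$Z\to\infty$. Extend $W$ smoothly to $\mathbb{R}$ so that $W'$, $W''$ and
$W'''$ are bounded and $sW'(s)>0$ for $|s|>1$. Put
$$
 \kappa=2\pi\sigma k,\qquad g_h(z)=g(z-h),\qquad
 H=\{v\in H^1(\Omega):v=0\text{ on }r=R\text{ and on }z=Z\}.
$$
To keep the layer away from the top of $\Omega$, fix a smooth function
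$\theta$ with $\theta(h)=h$ for $h\le Z/2$, $0\le\theta'\le1$ and
$\theta\le Z/2+1$. On $H\times\mathbb{R}$ we consider
$$
 J(v,h)=E(g_{\theta(h)}+v,\Omega)-\kappa h .
$$
This functional is $C^2$, and its gradient and Hessian are compact
perturbations of the identity. Along a Palais--Smale sequence, $v$ is
bounded in $H$ because $W'$ is bounded. Then $E$ is bounded, and so is
$h$. Thus the Palais--Smale condition holds.

\medskip
\textbf{Claim 1}: there is $c_1=c_1(W)>0$ such that $J(v,R)\ge2c_1R^2$ for
all $v\in H$, provided that $R$ is large.

Let $u=g_R+v$. Then $u\ge g(1)$ on the top of $\Omega$, and $u\le0$ on
the lateral boundary below the height $R/2$. For almost every
$(y,z)\in B_R\times(0,R/2)$ we therefore have
$$
 \Phi(g(1))-\Phi(0)\le\int|\partial_{y_1}\Phi(u)|(y_1',y_2,z)\,dy_1'
 +\int_0^Z|\partial_z\Phi(u)|(y,z')\,dz',
$$
where the first integral is taken over a chord of $B_R$. Integrate over
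$B_R\times(0,R/2)$ and use $\int_\Omega|\nabla\Phi(u)|\le E(u,\Omega)$. The
result is $cR^3\le\frac52R\,E(u,\Omega)$, which proves the claim.

Fix $h_0>0$ such that $W''>0$ on $[g(h_0),1]$ and
$\pi\int_{h_0}^\infty(g')^2\le c_1$. For large $R$,
$$
 J(0,-h_0)\le c_1R^2+\kappa h_0<2c_1R^2 .
$$
Moreover $J(0,h)\le\pi\sigma R^2-\kappa h$, which is negative for large
$h$. Every path between these two points meets $\{h=R\}$. Hence $J$ has a
critical point $(v,h)$ with $J(v,h)\ge2c_1R^2$ and Morse index at most
one.

The function $u=g_{\theta(h)}+v$ solves $\Delta u=W'(u)$, with $u_z=0$ on
$z=0$. We extend it evenly. By the maximum principle, $-1<u<1$ on
$\overline\Omega$. Estimate \eqref{edge} holds uniformly in $Z$ and $h$;
near the top, it follows by odd reflection of $v$. We also have
\begin{equation}\label{above}
 u\ge g_{\theta(h)}\quad\text{in }\Omega .
\end{equation}
Indeed, $g_\lambda<u$ for large $\lambda$, and we may decrease $\lambda$.
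While $\lambda>\theta(h)$, a first contact cannot occur on the Dirichlet
boundary, nor inside $\Omega$. It cannot occur on $z=0$ either, since
$(u-g_\lambda)_z<0$ there. Finally, the equation $\partial_hJ=0$ reads
\begin{equation}\label{heq}
 \kappa=-\theta'(h)\int_\Omega
 \bigl(u_z\,g''_{\theta(h)}+W'(u)\,g'_{\theta(h)}\bigr)dx .
\end{equation}

\textbf{Claim 2}: if $R$ is large, then $h>-h_0$ for every $Z\ge4R$.

Suppose that $h\le-h_0$. By \eqref{above}, both $u$ and $g_h$ take values
in an interval where $W$ is convex. Hence
$$
 E(u,\Omega)\le E(g_h,\Omega)\le\pi R^2\int_{|h|}^\infty(g')^2
 \le\min\{c_1R^2,\ CR^2e^{-c|h|}\}.
$$
Since $(W')^2\le CW$ on $[-1,1]$, equation \eqref{heq} gives
$\kappa\le CE(g_h,\Omega)$. Thus $|h|\le C\log R$, and
$J(v,h)\le c_1R^2+C\log R$. This contradicts the value of the critical
level.

\medskip
\textbf{Claim 3}: for fixed $R$, the height $h$ stays bounded as
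$Z\to\infty$.

Consider
$$
 \Gamma(z)=\int_{B_R}\Bigl(W(u)+\frac12|\nabla_yu|^2-\frac12u_z^2\Bigr)dy .
$$
The equation gives
$\Gamma'(z)=\int_{\partial B_R}u_ru_z=\int_{\partial B_R}u_r\,g'_{\theta(h)}$.
Integrating by parts in \eqref{heq}, which is allowed by \eqref{edge}, we
find
$$
 \frac{\kappa}{\theta'(h)}
 =\Gamma(0)-\Gamma(Z)-g'(Z-\theta(h))\int_{B_R}u_z(y,Z)\,dy .
$$
As $Z\to\infty$ we have $Z-\theta(h)\to\infty$. By \eqref{above}, $u$ tends
to $1$ in $C^1$ near the top of $\Omega$. Therefore
\begin{equation}\label{Gamma}
 \Gamma(0)=\frac{\kappa}{\theta'(h)}+o(1)\ge\kappa+o(1).
\end{equation}

Assume that $h\to\infty$ along a sequence. Then $u$ subconverges to a
solution $V$ in $B_R\times\mathbb{R}$ with boundary value $-1$. By
compactness of vertical translates and the strong maximum principle,
$\sup V<1$. Hence $V\le g(y_1-\lambda)$ when $\lambda$ is very negative.
This inequality persists as $\lambda$ increases. Indeed, at a last value
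of $\lambda$, a limit of vertical translates of $V$ would touch
$g(y_1-\lambda)$ at an interior point. It would then coincide with this
function, contrary to its boundary value. Thus $V\equiv-1$. By
\eqref{edge} and dominated convergence, $\Gamma(0)\to0$. This contradicts
\eqref{Gamma} and proves the claim.

\medskip
For large $Z$ we now have $\theta(h)=h$ and $\theta'(h)=1$. Passing to a
limit, we obtain a solution $u$ in $B_R\times\mathbb{R}$ which is even in
$z$ and satisfies \eqref{cyl} and $\Gamma(0)=\kappa$. Its index on even
test functions is at most one, because a negative two-dimensional
subspace would also be negative for the approximating critical points.
The inequality in \eqref{cyl} is strict in the interior, by the argument
used for \eqref{above}.

It remains to show that $u$ is monotone. We use moving planes in the form
of Berestycki and Nirenberg \cite{BN91}, and write $x^\lambda$ for the
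reflected point. For a horizontal unit vector $e$ and $0<\lambda<R$, let
$w(x)=u(x^\lambda)-u(x)$ on $\{y\cdot e>\lambda\}$. This function is
positive on the curved part of the boundary, by \eqref{cyl}. For the
planes $z=\lambda>0$, let $w(x)=u(x)-u(x^\lambda)$ on $\{z>\lambda\}$. This
function is positive on $r=R$, since $g$ is increasing.

In both cases $\liminf w\ge0$ at infinity, and $\Delta w=c(x)w$ with $c$
bounded. At points of $\{w<0\}$ outside a fixed bounded set, both values
of $u$ are close to $1$, so $c>0$. The maximum principle for sets of
small measure thus applies as it does in a bounded domain. The first
procedure starts with $\lambda$ close to $R$, the second with $\lambda$
large, and both continue down to $\lambda=0$. Hence $u$ is monotone, and
$\Gamma(0)=\kappa$ means that $F(R)=\sigma k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{mp} with $R_j\to\infty$. By
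Proposition~\ref{limit}, the solutions subconverge to some
$u\in\mathcal M(W,k)$. The index of $Q_u$ on even functions is at most
one. On odd functions $Q_u$ is nonnegative, since $u_z$ is a positive
solution of the linearized equation in $\{z>0\}$. Even and odd functions
are orthogonal for $Q_u$, so the Morse index is at most one. By
Proposition~\ref{growth}, $u$ is unstable and is a two-end solution with
growth rate $k$.
\end{proof}

\section{Dependence on the potential and non-uniqueness}\label{manysec}

In this section we prove Theorem~\ref{many}. Fix $k>\sqrt2$, and choose
$M$ with $e^M>2k^2$. Put $a=e^{-M}/2$. Let $\mathcal W$ be the set of
double-well potentials such that
$$
 |W''|\le4\ \text{ on }[-1,1],\qquad W''\ge a\ \text{ on }[-1,-3/4].
$$
Convergence in $\mathcal W$ means convergence in
$C^2_{\mathrm{loc}}(-1,1)$ to a limit in $\mathcal W$. It implies
convergence in $C^1([-1,1])$, but not convergence of $\mu$. We write
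$\mathcal M_1(W)$ for the set of index-one solutions in $\mathcal M(W,k)$.

Lemma~\ref{local} is not uniform under this convergence, so we need a
different reason why flux does not escape. The next lemma shows that a
stable exterior region carries little flux.

\begin{lemma}\label{tail}
Let $W\in\mathcal W$ and $u\in\mathcal M(W,k)$. Suppose that $u$ is stable
in $\{r>r_0\}$ and that $u(r_0,0)\le-3/4$. Then, with $C$ depending only
on $a$,
$$
 F(\infty)-F(r_1)\le\frac{C}{\log(r_1/r_0)}\qquad\text{for }r_1>r_0 .
$$
\end{lemma}

\begin{proof}
Let $Q^+$ be the bilinear form obtained by restricting the integral in
$Q_u$ to $\{z>0\}$. By even reflection, $Q^+$ is nonnegative on $H^1$
functions supported in $\{r\ge r_0\}$, with no condition on $z=0$. Let
$\chi=\chi(r)\ge0$ be Lipschitz on $\mathbb{R}^2$, with compact support in
$\{r\ge r_0\}$. Put $\beta(y)=1+u(y,0)$ and
$$
 X=\int_{\mathbb{R}^2}\chi^2\bigl(\beta^2+|\nabla\beta|^2\bigr),\qquad
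 Y=\int_{\mathbb{R}^2}|\nabla\chi|^2 .
$$
We test with $\varphi_1=\chi u_z$ and $\varphi_2=\chi\,(1-z)_+(1+u)$.

The Harnack inequality and interior estimates give
$$
 1+u+|\nabla u|+|D^2u|\le C\beta(y)\qquad\text{for }0\le z\le1 .
$$
Hence $Q^+(\varphi_2,\varphi_2)\le C(X+Y)$. The function $u_z$ solves the
linearized equation and vanishes on $z=0$, and
$\int_0^\infty u_z^2\,dz\le\sigma$ by \eqref{modica}. Thus
$$
 Q^+(\varphi_1,\varphi_1)=\int_{z>0}|\nabla\chi|^2u_z^2\le CY .
$$
Testing the equation for $u_z$ with $\chi\varphi_2$, we obtain
$$
 Q^+(\varphi_1,\varphi_2)=-\int_{z=0}\chi^2\beta\,u_{zz}
 +\int_{z>0}\nabla\chi\cdot\bigl(u_z\nabla\varphi_2-\varphi_2\nabla u_z\bigr).
$$
The last integral is at most $C(\sqrt{XY}+Y)$ in absolute value. On $z=0$
we have $u_{zz}=W'(u)-\Delta_y\beta$, and so
$$
 \int_{z=0}\chi^2\beta\,u_{zz}
 =\int_{\mathbb{R}^2}\Bigl(\chi^2\bigl(\beta W'(u)+|\nabla\beta|^2\bigr)
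   +2\chi\beta\,\nabla\chi\cdot\nabla\beta\Bigr)\ge aX-C\sqrt{XY}.
$$
The Cauchy--Schwarz inequality for $Q^+$ now yields
$aX\le C(\sqrt{XY}+Y)$, that is, $X\le CY$.

Let $\chi$ increase from $0$ to $1$ on $[r_0,r_1]$ and decrease to $0$ on
$[T,T^2]$, linearly in $\log r$. As $T\to\infty$, we have
$Y\to2\pi/\log(r_1/r_0)$. Since $W(u(y,0))\le2\beta^2$, the lemma follows.
\end{proof}

An index-one solution is stable outside any cylinder in which it is
unstable. This gives compactness with respect to the potential.

\begin{proposition}\label{closed}
Let $W_j\to W$ in $\mathcal W$, and let $u_j\in\mathcal M(W_j,k)$ satisfy
$\inf_ju_j(0)>-1$. Then a subsequence converges in $C^2_{\mathrm{loc}}$ to
some $u\in\mathcal M(W,k')$ with $0<k'\le k$. If
$u_j\in\mathcal M_1(W_j)$ for all $j$, then $k'=k$ and
$u\in\mathcal M_1(W)$.
\end{proposition}

\begin{proof}
A subsequence converges to an entire monotone solution $u$ with
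$F(\infty)\le\sigma k$ and $u(0)>-1$. By \eqref{cross}, applied to $u_j$
with $r_2=\infty$, we have $\Phi(u(r,0))\le\sigma k/r$. Thus $-1<u<1$, and
$F(\infty)>0$. This proves the first assertion.

Suppose that each $u_j$ has index one. Since $W_j''(u_j)\to W''(u)$ locally
uniformly, the index of $u$ is at most one. By Proposition~\ref{growth},
we can choose $r_0$ such that $u$ is unstable in $\{r<r_0\}$ and
$u(r_0,0)<-3/4$. The same holds for $u_j$ when $j$ is large, so $u_j$ is
stable in $\{r>r_0\}$. Lemma~\ref{tail} gives, in the limit,
$\sigma k-F(r_1)\le C/\log(r_1/r_0)$. Hence $k'=k$.
\end{proof}

We next describe the softened potentials. Fix a large number $\ell_0$. A
smooth function $\psi:[0,\infty)\to[0,M]$ is called \emph{admissible} if it
vanishes on $[0,\ell_0]$, is constant near infinity, and satisfies
$|\psi'|,|\psi''|\le1/10$. We set
$$
 W_\psi(s)=W_0(s)\,e^{-\psi(\ell)},\qquad \ell=-\log(1-|s|).
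$$
For $\ell\ge\ell_0$, differentiation gives
$$
 W_\psi''=e^{-\psi}\bigl(2+3\psi'+(\psi')^2-\psi''+O(e^{-\ell_0})\bigr)
 \in[e^{-M},3].
$$
Thus $W_\psi$ is an even element of $\mathcal W$, and it satisfies the two
defining inequalities strictly. Moreover
$\|W_\psi-W_0\|_{C^1}\le Ce^{-\ell_0}$, which we may assume to be less than
$\varepsilon/2$. If $\psi$ has compact support, then $\mu=\sqrt2$ and
$k>2/\mu$. If $\psi=M$ near infinity, then $\mu=\sqrt2e^{-M/2}$ and
$k<1/\mu$.

Put $n=m-1$. The following proposition provides a cube of potentials on
whose faces certain values of $u(0)$ are excluded.

\begin{proposition}\label{family}
There are numbers $1=t_0>t_1>\dots>t_n>t_{n+1}=-1$ and even polynomial
potentials $P_\tau\in\mathcal W$, depending continuously in $C^2([-1,1])$
on $\tau\in[0,1]^n$, with $P_\tau''(\pm1)=2$ and
$\|P_\tau-W_0\|_{C^1}<\varepsilon$, such that the following holds for all
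$1\le j\le n$ and $u\in\mathcal M_1(P_\tau)$.
\begin{enumerate}
\item[(a)] $u(0)\ne t_j$.
\item[(b)] If $\tau_j=0$, then $u(0)\notin[t_{j+1},t_j]$.
\item[(c)] If $\tau_j=1$, then $u(0)<t_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first obtain (a)--(c) for the potentials $W_\psi$ with
$\psi=\tau_1\psi_1+\dots+\tau_n\psi_n$. The functions $\psi_j$ will be
admissible, with disjoint compact supports placed in increasing order.
Write
$$
 \psi^j_\tau=\tau_1\psi_1+\dots+\tau_j\psi_j,\qquad
 \mathcal K_j=\{W_{\psi^j_\tau}:\tau\in[0,1]^j\},\qquad
 \mathcal K_0=\{W_0\}.
$$
Suppose that $t_i$ and $\psi_i$ have been chosen for $i<j$. We make three
further choices.

First, $\mathcal K_{j-1}$ is compact in $C^2([-1,1])$, and its elements
have $\mu=\sqrt2$. By Proposition~\ref{center}, there is
$t_j\in(-1,t_{j-1})$ such that
\begin{equation}\label{tj}
 u(0)>t_j\qquad\text{for all }W\in\mathcal K_{j-1},\ u\in\mathcal M(W,k).
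\end{equation}

Second, we choose $\ell_j>\ell_0$, beyond the supports of the earlier
functions, with the following property. If $\psi$ is admissible and agrees
with some $\psi^{j-1}_\tau$ on $[0,\ell_j]$, then every
$u\in\mathcal M_1(W_\psi)$ satisfies
\begin{equation}\label{second}
 u(0)\ne t_j,\qquad\text{and}\qquad
 u(0)\notin[t_j,t_{j-1}]\ \text{ if }j\ge2\text{ and }\tau_{j-1}=0 .
\end{equation}
If no such $\ell_j$ existed, we could apply Proposition~\ref{closed} to a
sequence of counterexamples. The limit would have growth rate $k$. Either
it would satisfy $u(0)=t_j$ for a potential in $\mathcal K_{j-1}$, or it
would satisfy $u(0)\le t_{j-1}$ for a potential in $\mathcal K_{j-2}$. Both
cases contradict \eqref{tj}.

Third, let $\psi_j^\infty$ be an admissible function which vanishes on
$[0,\ell_j]$ and equals $M$ near infinity. We choose $T_j$, with
$\psi_j^\infty=M$ on $[T_j,\infty)$, so large that the following holds. If
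$\psi$ is admissible and agrees with some $\psi^{j-1}_\tau+\psi_j^\infty$
on $[0,T_j]$, then
\begin{equation}\label{third}
 u(0)<t_j\qquad\text{for all }u\in\mathcal M(W_\psi,k).
\end{equation}
If no such $T_j$ existed, the first part of Proposition~\ref{closed} would
give a solution with growth rate $k'\le k$ for a potential with
$k<1/\mu$. This contradicts \eqref{Klim}. We take for $\psi_j$ any
compactly supported admissible function which agrees with
$\psi_j^\infty$ on $[0,T_j]$.

After $n$ steps, the potentials $W_{\psi^n_\tau}$ have the three
properties. Property (a) follows from \eqref{second}, and (c) from
\eqref{third}. Property (b) follows from \eqref{second} at step $j+1$ if
$j<n$, and from \eqref{tj} if $j=n$.

It remains to pass to polynomials. Write $W_{\psi^n_\tau}=W_0\,q_\tau$. The
functions $q_\tau$ are smooth, even and positive, and $q_\tau(\pm1)=1$. Let
$q_{\tau,N}$ be the Bernstein polynomial of $q_\tau$ of order $N$ on
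$[-1,1]$, and put $P_{\tau,N}=W_0\,q_{\tau,N}$. These polynomials are even,
depend continuously on $\tau$, and have the same value and first two
derivatives as $W_0$ at $\pm1$. They converge to $W_{\psi^n_\tau}$ in
$C^2([-1,1])$, uniformly in $\tau$. For large $N$ they therefore belong to
$\mathcal W$ and are within $\varepsilon$ of $W_0$ in $C^1$.

Together with $\mathcal K_n$, these polynomials form a compact set in
$C^2([-1,1])$. By Proposition~\ref{center}, $u(0)$ is bounded away from
$-1$ on all the sets $\mathcal M_1(P_{\tau,N})$. If one of (a)--(c) failed
for arbitrarily large $N$, then by Proposition~\ref{closed} it would fail
for some $W_{\psi^n_\tau}$. We may thus take $P_\tau=P_{\tau,N}$ with $N$
large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
For $0\le j\le n$, let
$$
 A_j=\{\tau\in[0,1]^n:\ t_{j+1}\le u(0)\le t_j
 \text{ for some }u\in\mathcal M_1(P_\tau)\}.
$$
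These sets are closed, by Propositions~\ref{center} and~\ref{closed}. The
proof of Theorem~\ref{main} shows that $\mathcal M_1(P_\tau)$ is never
empty, so they cover the cube. For $1\le j\le n$, property (b) says that
$A_j$ misses the face $\tau_j=0$. Property (c) implies that $A_{j-1}$
misses the face $\tau_j=1$.

Put $p_j(\tau)=(\delta-\dist(\tau,A_j))_+$, with $p_j=0$ if $A_j$ is empty.
For a sufficiently small $\delta>0$ and $1\le j\le n$, we have
$$
 p_j-p_{j-1}\le0\ \text{ on }\tau_j=0,\qquad
 p_j-p_{j-1}\ge0\ \text{ on }\tau_j=1 .
$$
By the Poincar\'e--Miranda theorem, these $n$ continuous functions have a
common zero $\tau$. Thus $p_0(\tau)=\dots=p_n(\tau)$. One of these numbers
equals $\delta$, because the sets cover the cube. Hence all of them do,
and $\tau$ belongs to every $A_j$.

For $W=P_\tau$ we obtain solutions $u_0,\dots,u_n\in\mathcal M_1(W)$. By
(a), they satisfy $t_{j+1}<u_j(0)<t_j$. The origin is the only critical
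point of a two-end solution, so the value $u(0)$ is unchanged by rigid
motions. Therefore no two of these $m$ solutions are congruent.
\end{proof}

\end{document}
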